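\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\wt}{\widetilde}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\step}[1]{\medbreak\noindent\textbf{#1}\ }

\begin{document}
\title[Hall-MHD with critical data]{Large data well-posedness and norm inflation for the Hall-magnetohydrodynamics system in critical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 3D incompressible Hall-MHD system, with arbitrary positive viscosity and resistivity, at critical regularity.

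We prove a theorem of Koch--Tataru type. The solution is global if the magnetic field $B_0$ is bounded and if $u_0$, $B_0$ and $J_0=\nabla\times B_0$ are small in $BMO^{-1}$, $BMO^{-1}$ and $\dot B^{-1}_{\infty,\infty}$ respectively, the threshold being a negative power of $1+\|B_0\|_{L^\infty}$. The local version gives well-posedness for data of any size in $\dot B^{3/p-1}_{p,1}$, $1\le p<\infty$. This removes the smallness condition on the current from a theorem of Danchin and Tan, and answers a question they raised.

We also show that small smooth data in $\dot B^{3/p-1}_{p,r}$ stay small if and only if $r=1$ or $p=2$. In all other cases, whistler waves cause norm inflation.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem in $\R^3$ for the viscous and resistive Hall-magnetohydrodynamics (Hall-MHD) equations
\begin{equation}\label{HMHD}
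\left\{\begin{aligned}
&\partial_tu+\dv(u\otimes u)+\nabla P=J\times B+\mu\Delta u,\\
&\partial_tB=\nabla\times\bigl((u-hJ)\times B\bigr)+\nu\Delta B,\qquad J:=\nabla\times B,\\
&\dv u=\dv B=0,\qquad (u,B)|_{t=0}=(u_0,B_0).
\end{aligned}\right.
\end{equation}
Here $u$ is the velocity of a plasma, $P$ its pressure, $B$ the magnetic field and $J$ the current. The constants $\mu,\nu,h$ are positive. The Hall term $h\nabla\times(J\times B)$ accounts for the drift between ions and electrons, and matters in magnetic reconnection; see \cite{ADFL} for a derivation. It has the same order as the resistive term, so the system is quasilinear.

Chae, Degond and Liu \cite{CDL} constructed global weak solutions, and local strong solutions in $H^m$ for $m>5/2$. The system has no scaling invariance. However, the Navier--Stokes part is invariant under $u_0\mapsto\lambda u_0(\lambda\cdot)$, and the equation for $B$ with $u=0$ is invariant under $B_0\mapsto B_0(\lambda\cdot)$. This led Danchin and Tan \cite{DT} to put all of $u_0$, $B_0$, $J_0$ in a critical space for Navier--Stokes. Their main theorem \cite[Theorem 2.1]{DT} gives a global solution if the three fields are small in $\dot B^{3/p-1}_{p,1}$, $1\le p<\infty$, and a local solution if $J_0$ is small. When $p=2$ and $\mu=\nu$, they also treat large data in $\dot B^{1/2}_{2,1}$ and small data in $\dot B^{1/2}_{2,r}$. Two questions are left open in \cite[Remark 2]{DT}:
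\begin{enumerate}
\item[(Q1)] Can the smallness of $J_0$ be omitted for general $p$?
\item[(Q2)] Can the system be solved in $\dot B^{3/p-1}_{p,r}$ with $r>1$?
\end{enumerate}

The small data theory has since been extended in several directions. Liu and Tan \cite{LT} allowed different Lebesgue exponents for $u$ and $B$. Ferreira and da Silva \cite{FS} worked in Besov--Morrey spaces, and their local result again requires $J_0$ to be small. Fujii \cite{Fu} obtained global solutions for
\[
(u_0,B_0)\in\dot B^{3/p-1}_{p,\infty}\times\bigl(\dot B^{3/p-1}_{p,\infty}\cap L^\infty\bigr),\qquad 3<p<\infty,
\]
under a smallness condition involving the weaker norm of $\dot B^{-1}_{\infty,\infty}\times(\dot B^{-1}_{\infty,\infty}\cap\dot B^0_{\infty,\infty})$; see also the account in \cite[Remark 1.3]{FS}. The large data results at critical regularity that we know of are based on $L^2$. Besides \cite{DT}, we mention Zhang \cite{Zh}, who treats $H^{1/2+\sigma}\times H^{3/2}$ with $0<\sigma<2$, and with $\sigma=0$ if $\mu=\nu$. Ill-posedness is known when there is no resistivity \cite{JO}.

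Our aim is to bring \eqref{HMHD} to the level of the Koch--Tataru theorem \cite{KT} for Navier--Stokes, and to answer both questions. The answer to (Q1) is yes. The answer to (Q2) is no when $p\ne2$, in the sense that norm inflation occurs.

\medbreak\noindent{\bf Notation.} We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, $(\cdot\,|\,\cdot)$ for the $L^2$ pairing and $\cP$ for the Leray projector. We set $f\odot g:=f\otimes g+g\otimes f$. The space $\mathcal S_0$ consists of the Schwartz functions whose spectrum avoids the origin. Throughout,
\[
\alpha:=\tfrac14,\qquad [f]_\alpha:=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\alpha},\qquad w(t):=(1+t)^{3/8}.
\]
Constants never depend on the time $T$. They may depend on $\mu$ and on the indices of the Besov spaces at hand. The symbol $C_M$ denotes a constant of the form $C(1+M)^K$ with $K$ absolute, and may change from line to line. Littlewood--Paley notation is explained in the Appendix.

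\section{Main results}

The change of unknowns $(u,B)\mapsto\frac h\nu(u,B)(\frac{h^2}\nu t,hx)$ replaces $(\mu,\nu,h)$ by $(\mu/\nu,1,1)$. We therefore take $\nu=h=1$, and $\mu>0$ arbitrary. All data are divergence free. Let $u^L:=e^{\mu t\Delta}u_0$, $B^L:=e^{t\Delta}B_0$ and
\begin{gather*}
\cI(F):=\int_0^te^{\mu(t-\tau)\Delta}\cP\dv F\,d\tau,\qquad
\cQ(f,g):=\int_0^te^{(t-\tau)\Delta}\nabla\times(f\times g)\,d\tau,\\
\cH(f,g):=\frac12\int_0^te^{(t-\tau)\Delta}\nabla\times\dv(f\odot g)\,d\tau .
\end{gather*}
Since $J\times B=\dv(B\otimes B)-\frac12\nabla|B|^2$, System \eqref{HMHD} has the integral form
\begin{equation}\label{mild}
u=u^L+\cI(B\otimes B-u\otimes u),\qquad B=B^L+\cQ(u,B)-\cH(B,B).
\end{equation}
By a solution we always mean a solution of \eqref{mild}.

For $0<T\le\infty$, the Koch--Tataru space $X_T$ has the norm
\[
\|f\|_{X_T}:=\sup_{0<t<T}\sqrt t\,\|f(t)\|_\infty+\sup_{x,\ 0<R^2<T}\Bigl(R^{-3}\int_0^{R^2}\!\!\int_{|y-x|<R}|f|^2\,dy\,dt\Bigr)^{1/2},
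\]
and $\|f\|_{BMO^{-1}}\sim\|e^{t\Delta}f\|_{X_\infty}$. For the magnetic field we also use the spaces $Z_T$ and $Y_T:=X_T\cap Z_T$, where
\[
\|f\|_{Z_T}:=\sup_{0<t<T}w(t)\|f(t)\|_\infty+\{f\}_T,\qquad \{f\}_T:=\sup_{0<t<T}w(t)\,t^{\alpha/2}[f(t)]_\alpha .
\]
Besov regularity is measured in the Chemin--Lerner space
\[
\cE^s=\cE^s_{p,r}(T):=\wt L^\infty_T(\dot B^s_{p,r})\cap\wt L^1_T(\dot B^{s+2}_{p,r}).
\]
The quantity that has to be small is
\[
\eta_T(u_0,B_0):=\|u^L\|_{X_T}+\|B^L\|_{X_T}+\sup_{0<t<T}t^{\alpha/2}[B^L(t)]_\alpha .
\]

\begin{theorem}\label{T1}
There exist an absolute constant $K$ and a constant $C_0=C_0(\mu)$ with the following property. Let $0<T\le\infty$, $M\geq0$ and $\Lambda:=C_0(1+M)^K$. Assume that
\begin{equation}\label{small}
\|B_0\|_\infty\le M\qquad\hbox{and}\qquad\eta_T(u_0,B_0)\le\Lambda^{-3}.
\end{equation}
\begin{enumerate}
\item[(i)] There is exactly one solution on $(0,T)$ such that $\|u\|_{X_T}+\|B-B^L\|_{Y_T}\le\Lambda^{-2}$, and this quantity is at most $\Lambda\,\eta_T(u_0,B_0)$. The solution depends on the data in a Lipschitz way, from the norm $\eta_T(u_0,B_0)+\|B_0\|_\infty$ to $X_T\times Y_T$.
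\item[(ii)] Let $s>-1$, and allow $C_0$ to depend on $s$. For $1\le p,r\le\infty$ and $0\le\sigma\le1$,
\[
\|(u,B)\|_{\cE^s}+\|B\|_{\cE^{s+\sigma}}\le\Lambda\bigl(\|(u_0,B_0)\|_{\dot B^s_{p,r}}+\|B_0\|_{\dot B^{s+\sigma}_{p,r}}\bigr)
\]
whenever the right-hand side is finite.
\item[(iii)] Condition \eqref{small} holds with $T=\infty$ if, for a small enough $c=c(C_0)$,
\begin{equation}\label{global}
\|u_0\|_{BMO^{-1}}+\|B_0\|_{BMO^{-1}}+\|J_0\|_{\dot B^{-1}_{\infty,\infty}}\le c\,(1+\|B_0\|_\infty)^{-3K}.
\end{equation}
It holds for some $T>0$ if $u_0$ is a limit in $BMO^{-1}$ of bounded fields and $B_0$ is bounded and uniformly continuous, whatever their sizes.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{global} covers small data with $(u_0,B_0,J_0)\in\dot B^{-1}_{\infty,1}$, hence those of \cite[Theorem 2.1]{DT} and \cite{LT,FS}. The use of $\dot B^0_{\infty,\infty}$ to measure the smallness of a bounded magnetic field is due to Fujii \cite{Fu}. For $p<q<\infty$ we have
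\[
\|f\|_{BMO^{-1}}\lesssim\|f\|_{\dot B^{3/q-1}_{q,\infty}}\le\|f\|_{\dot B^{3/p-1}_{p,\infty}}^{p/q}\|f\|_{\dot B^{-1}_{\infty,\infty}}^{1-p/q}.
\]
So \eqref{global} holds for data of any size in his class whose weaker norm is small in terms of that size. Unlike \cite{Fu}, we need no Besov assumption with finite $p$. We have not tried to optimize $K$.
\end{remark}

We turn to (Q1). As in \cite{DT}, let
\[
E_p(T):=\mathcal C([0,T];\dot B^{3/p-1}_{p,1})\cap L^1(0,T;\dot B^{3/p+1}_{p,1}),
\]
with bounded continuous functions on $\R_+$ if $T=\infty$. We also set
\[
\|(u,B)\|_{p,r}:=\|(u,B,\nabla\times B)\|_{\dot B^{3/p-1}_{p,r}}.
\]

\begin{theorem}\label{T2}
Let $1\le p<\infty$, and let $u_0$, $B_0$, $J_0$ belong to $\dot B^{3/p-1}_{p,1}$, with no restriction on their size. For some $T>0$ there is a unique solution with $(u,B,J)\in E_p(T)$. The same $T$ works on a neighbourhood of the data, and the solution map is Lipschitz there.

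If \eqref{global} holds with $c=c(\mu,p)$, then one may take $T=\infty$, and
\[
\|(u,B,J)\|_{E_p(\infty)}\le C(1+\|B_0\|_\infty)^K\|(u_0,B_0)\|_{p,1}.
\]
\end{theorem}

The key to both theorems is to stop treating the Hall term as a perturbation of the heat equation. If $a$ is a constant vector, the linearization at $B=a$ is
\begin{equation}\label{whistler}
\partial_tz-\Delta z+(a\cdot\nabla)\nabla\times z=0.
\end{equation}
The last term is skew-symmetric and generates the whistler waves (see e.g.\ \cite{JO}). Hence \eqref{whistler} is parabolic for every $a$, and its kernels obey the bounds of the heat kernel up to a power of $1+|a|$. We freeze the coefficient at the very point where the solution is evaluated. Then only the oscillation of $B$ has to be small. Freezing is a classical device; in this form, and for large critical data, it was used by Chen, Hu and Nguyen \cite{CHN}. The use of Koch--Tataru norms for quasilinear systems with bounded data goes back to Koch and Lamm \cite{KL}.

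For $p\neq2$ the loss of a power of $|a|$ is real, and this settles (Q2).

\begin{theorem}\label{T3}
Let $1\le p<\infty$ and $1\le r\le\infty$.
\begin{enumerate}
\item[(i)] Suppose that $r=1$ or $p=2$. There are $c,C>0$ such that all data in $\mathcal S_0$ with $\|(u_0,B_0)\|_{p,r}\le c$ generate a global solution, and
\[
\sup_{t\ge0}\|(u,B)(t)\|_{p,r}\le C\|(u_0,B_0)\|_{p,r}.
\]
\item[(ii)] Suppose that $r>1$ and $p\ne2$. For every $\varepsilon>0$ there are $B_0\in\mathcal S_0$ and $t_\varepsilon\in(0,\varepsilon)$ such that the smooth solution with data $(0,B_0)$ exists on $[0,t_\varepsilon]$ and
\[
\|(0,B_0)\|_{p,r}\le\varepsilon,\qquad \|J(t_\varepsilon)\|_{\dot B^{3/p-1}_{p,\infty}}\ge\varepsilon^{-1}.
\]
If $p>2$, we can even ensure that $\|J(t_\varepsilon)\|_{\dot B^{-1}_{\infty,\infty}}\ge\varepsilon^{-1}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The data in (ii) have $(u_0,B_0,J_0)$ small in $BMO^{-1}$. So the literal analogue of the Koch--Tataru estimates for the triplet $(u,B,J)$ is false, and Theorem \ref{T1} fails with $K=0$.

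The case $p=2$ of (i) is included to complete the list, and we prove it only for smooth data. For $\mu=\nu$ it is due to \cite{DT}, whose unknown $u-J$ we borrow. For general coefficients and Sobolev data, see also \cite{Ta}.
\end{remark}

Section \ref{s:lin} contains the linear estimates. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{s:KT}, \ref{s:large} and \ref{s:r}. The Appendix gathers the product estimates.

\section{The linearized Hall equation with a large coefficient}\label{s:lin}

We consider bounded, weakly continuous solutions of
\begin{equation}\label{lin}
\partial_tz-\Delta z+\nabla\times\dv(A\odot z)=f,\qquad\dv z=0,\qquad z|_{t=0}=z_0,
\end{equation}
where $|A|\le M$ on $(0,T)\times\R^3$ and $\ddj f\in L^1_{loc}([0,T);L^\infty)$ for all $j$. We write $z^{>j}:=z-\dot S_{j-3}z$.

\begin{lemma}\label{L:freeze}
There is an absolute $\kappa>0$ such that, for $j\in\mathbb Z$ and $1\le p\le\infty$,
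\[
\|\ddj z(t)\|_p\le C_M\Bigl(e^{-\kappa4^jt}\|\ddj z_0\|_p+\int_0^te^{-\kappa4^j(t-\tau)}g_j(\tau)\,d\tau\Bigr),
\]
where
\[
g_j:=\|\ddj f\|_p+2^{j(2-\alpha)}[A]_\alpha\|z^{>j}\|_p+4^j\|z\|_\infty\|A^{>j}\|_p .
\]
\end{lemma}

\begin{proof}
The solution operator of \eqref{whistler} at time $\theta$ has the symbol
\[
E(\theta,a,\xi)=e^{-\theta|\xi|^2}\exp\bigl(\theta(a\cdot\xi)\,\xi\times\bigr).
\]
The matrix $S=\theta(a\cdot\xi)\,\xi\times$ is real and skew-symmetric, so $e^{\lambda S}$ is orthogonal for real $\lambda$. Let $|a|\le M$. We use repeatedly the formula $\partial e^S=\int_0^1e^{\lambda S}(\partial S)e^{(1-\lambda)S}d\lambda$. It shows that on $\{\frac12\le|\xi|\le3\}$ the $\xi$-derivatives of $E$ of order at most four are bounded by
\[
C(1+M)^4(1+\theta)^4e^{-\theta/4}\le C_Me^{-\kappa\theta}.
\]
Moreover $E(\theta,a,2^j\xi)=E(4^j\theta,a,\xi)$. Hence, for any fixed smooth symbol $\psi$ supported in that annulus, the kernel of $\psi(2^{-j}D)E(\theta,a,D)$ is bounded by
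\begin{equation}\label{kernel}
C_Me^{-\kappa4^j\theta}\,\Phi_j(x),\qquad\Phi_j(x):=2^{3j}(1+2^j|x|)^{-4}.
\end{equation}

Fix $x\in\R^3$ and put $a(\tau):=A(\tau,x)$. As $\dv z=0$, we have $\nabla\times\dv(a\odot z)=(a\cdot\nabla)\nabla\times z$. Thus
\[
\bigl(\partial_t-\Delta+(a\cdot\nabla)\nabla\times\bigr)\ddj z=\ddj f-\nabla\times\dv\ddj F,\qquad F:=(A-a)\odot z .
\]
By \eqref{split}, we may replace $F$ by
\[
(A-a)\odot z^{>j}+A^{>j}\odot\dot S_{j-3}z.
\]
At a point $y$, this tensor is bounded by a constant times
\[
[A]_\alpha|x-y|^\alpha|z^{>j}(y)|+\|z\|_\infty|A^{>j}(y)|.
\]
The matrices $(a(\tau)\cdot\xi)\,\xi\times$ commute with one another. So the propagator from time $\tau$ to time $t$ is $E(t-\tau,\bar a,D)$, where $\bar a$ is the mean of $a$ on $[\tau,t]$, and $|\bar a|\le M$.

We write Duhamel's formula, evaluate it at the point $x$, and use \eqref{kernel}. This gives
\begin{multline*}
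|\ddj z(t,x)|\le C_Me^{-\kappa4^jt}\,\Phi_j*|\ddj z_0|(x)
+C_M\int_0^te^{-\kappa4^j(t-\tau)}\Bigl(\Phi_j*|\ddj f|\\
+4^j[A]_\alpha\,(|\cdot|^\alpha\Phi_j)*|z^{>j}|+4^j\|z\|_\infty\,\Phi_j*|A^{>j}|\Bigr)(\tau,x)\,d\tau .
\end{multline*}
This holds for every $x$, and the kernels on the right no longer depend on $x$. Since $\|\Phi_j\|_1\lesssim1$ and $\||\cdot|^\alpha\Phi_j\|_1\lesssim2^{-j\alpha}$, Young's inequality concludes the proof.
\end{proof}

\begin{proposition}\label{P:besov}
Let $s>-1$ and $1\le p,r\le\infty$. Assume that $z\in\cE^s$ and that the function $t\mapsto[A(t)]_\alpha$ has norm at most $1/C_M$ in $L^{8,\infty}(0,T)$, with $C_M$ large enough. Then
\[
\|z\|_{\cE^s}\le C_M\bigl(\|z_0\|_{\dot B^s_{p,r}}+\|f\|_{\wt L^1_T(\dot B^s_{p,r})}+\|z\|_{L^\infty_{t,x}}\|A\|_{\wt L^1_T(\dot B^{s+2}_{p,r})}\bigr).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{L:freeze} and \eqref{heat}, it suffices to bound the $\ell^r$ norm of $2^{js}\|g_j\|_{L^1(0,T)}$. We apply Lemma \ref{L:hardy} with $\beta=\alpha$ to the second term of $g_j$, and with $\beta=0$ to the third. The second term contributes at most $C_M\|[A]_\alpha\|_{L^{8,\infty}}\|z\|_{\cE^s}$, which is absorbed by the left-hand side.
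\end{proof}

The estimates in $Z_T$ rest on the following observation.

\begin{lemma}\label{L:int}
Let $(\beta,m)$ be $(\alpha,1)$, $(1,1)$ or $(\alpha,2)$. Assume that $\dot S_jz(t)\to0$ as $j\to-\infty$, and that for all $j$
\[
\|\ddj z(t)\|_\infty\le N\int_0^te^{-\kappa4^j(t-\tau)}2^{j(2-\beta)}\tau^{-\beta/2}w(\tau)^{-m}\,d\tau .
\]
Then $\|z(t)\|_\infty+t^{\alpha/2}[z(t)]_\alpha\lesssim Nw(t)^{-m}$.
\end{lemma}

\begin{proof}
We have $w(\tau)^{-1}\le(t/\tau)^{3/8}w(t)^{-1}$ and $\frac\beta2+\frac{3m}8\le\frac78$. Splitting the integral at $t/2$ gives
\[
\|\ddj z(t)\|_\infty\lesssim Nw(t)^{-m}\min\bigl\{(4^jt)^{1-\beta/2},(4^jt)^{-\beta/2}\bigr\}.
\]
Summing in $j$ bounds $\|z(t)\|_\infty$. Since $\beta\ge\alpha$, the H\"older bound follows from \eqref{holder}.
\end{proof}

The assumption on $\dot S_jz$ holds for the terms $\cQ$ and $\cH$ below, since each is a sum of derivatives of bounded functions.

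\begin{lemma}\label{L:bil}
We have
\begin{align}
\|\cI(f\otimes g)\|_{X_T}+\|\cQ(f,g)\|_{X_T}&\lesssim\|f\|_{X_T}\|g\|_{X_T},\label{b1}\\
\|\cQ(f,g)\|_{Z_T}&\lesssim\|f\|_{X_T}\|g\|_{Z_T},\label{b2}\\
\|\cH(f,g)\|_{Y_T}&\lesssim\|f\|_{Z_T}\{g\}_T+\|g\|_{Z_T}\{f\}_T.\label{b3}
\end{align}
\end{lemma}

\begin{proof}
The bound for $\cI$ is the bilinear estimate of Koch and Tataru \cite{KT}; the case $T<\infty$ follows on extending $f$ and $g$ by zero. It also applies to $\cQ$, because $\nabla\times(f\times g)=\cP\dv(f\otimes g-g\otimes f)$.

Inequality \eqref{b2} is Lemma \ref{L:int} with $(\beta,m)=(1,1)$.

Let $N$ be the right-hand side of \eqref{b3}. Then $[f\odot g(\tau)]_\alpha\lesssim N\tau^{-\alpha/2}w(\tau)^{-2}$. By \eqref{holder}, Lemma \ref{L:int} applies with $(\beta,m)=(\alpha,2)$. This gives the bound in $Z_T$, and also $|\cH(f,g)|\lesssim N(1+t)^{-3/4}$. The function $(1+t)^{-3/4}$ belongs to $X_\infty$, since it is square integrable in time and is $O(t^{-1/2})$.
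\end{proof}

We can now invert the linearized operator. Set $\cL_A:=2\cH(A,\cdot)$.

\begin{proposition}\label{P:inv}
Assume that $\|A\|_{Z_T}\le M$ and $\{A\}_T\le1/C_M$, with $C_M$ large enough. Then $I+\cL_A$ is invertible on $Z_T$ and on $Y_T$, and its inverse has norm at most $C_M$. If moreover $s>-1$ and $A,g\in Z_T\cap\cE^s$, then
\begin{equation}\label{tameinv}
\|(I+\cL_A)^{-1}g\|_{\cE^s}\le C_M\bigl(\|g\|_{\cE^s}+\|g\|_{Z_T}\|A\|_{\cE^s}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{b3}, $\cL_A$ maps $Z_T$ to $Y_T$ with norm at most $CM$. Let $0\le\theta\le1$, $b\in Z_T$ and $g:=b+\theta\cL_Ab$. The field $z:=b-g=-\theta\cL_Ab$ is a curl and vanishes at $t=0$. It solves \eqref{lin} with coefficient $\theta A$ and source
\[
f=-\theta\,\nabla\times\dv(A\odot g).
\]
Take $p=\infty$ in Lemma \ref{L:freeze}. By \eqref{holder},
\[
g_j(\tau)\lesssim2^{j(2-\alpha)}\tau^{-\alpha/2}w(\tau)^{-1}\bigl(M\|g\|_{Z_T}+\{A\}_T\|z\|_{Z_T}\bigr).
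\]
Lemma \ref{L:int} gives $\|z\|_{Z_T}\le C_M(\|g\|_{Z_T}+\{A\}_T\|z\|_{Z_T})$, and the last term is absorbed. Therefore
\begin{equation}\label{apriori}
\|b\|_{Z_T}\le C_M\|(I+\theta\cL_A)b\|_{Z_T}\qquad\hbox{for all }\theta\in[0,1].
\end{equation}
By the method of continuity \cite[Theorem 5.2]{GT}, $I+\cL_A$ is invertible on $Z_T$. The statement for $Y_T$ follows from $b=g-\cL_Ab$.

Suppose now that $A\in\cE^s$. By \eqref{t3} and \eqref{heat}, $\cL_A$ is bounded on the Banach space $Z_T\cap\cE^s$. Let $b$ belong to that space. Since $\|[A]_\alpha\|_{L^{8,\infty}}\le\{A\}_T$, Proposition \ref{P:besov} applies to $z$. We bound $f$ by \eqref{t3}, and $\|z\|_{L^\infty_{t,x}}$ by \eqref{apriori}, and get
\[
\|b\|_{\cE^s}\le C_M\bigl(\|g\|_{\cE^s}+\|g\|_{Z_T}\|A\|_{\cE^s}\bigr)
\]
uniformly in $\theta$. The method of continuity then shows that $I+\cL_A$ maps $Z_T\cap\cE^s$ onto itself, and \eqref{tameinv} follows.
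\end{proof}

\section{Well-posedness in the Koch--Tataru class}\label{s:KT}

This section proves Theorem \ref{T1}. We write $\eta:=\eta_T(u_0,B_0)$ and drop the index $T$ from the spaces.

\step{First step: reformulation.}
For $t\ge1$ we have $t^{\alpha/2}[B^L(t)]_\alpha\lesssim\|B^L(t/2)\|_\infty\lesssim\eta\,t^{-1/2}$. Together with the definition of $\eta$, this gives
\[
\{B^L\}_T\lesssim\eta,\qquad\|B^L\|_Y\lesssim M+\eta .
\]
So, if $\Lambda$ is large enough, Proposition \ref{P:inv} applies to $\cL:=\cL_{B^L}$. Put $B=B^L+b$. Then \eqref{mild} says that $(u,b)$ is a fixed point of the map $\Psi(u,b)=(u',b')$ defined by
\begin{align*}
u'&:=u^L+\cI(B\otimes B-u\otimes u),\\
b'&:=(I+\cL)^{-1}\bigl(\cQ(u,B)-\cH(B^L,B^L)-\cH(b,b)\bigr).
\end{align*}

\step{Second step: contraction.}
Consider pairs with $\|u\|_X+\|b\|_Y\le R$. Lemma \ref{L:bil} and Proposition \ref{P:inv} provide a constant $C_1\ge1$ of the form $C_M$ such that
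\[
\|u'\|_X\le\eta+C_1(\eta+R)^2,\qquad\|b'\|_Y\le C_1(\eta+\|u\|_X+R^2).
\]
For the differences between two such pairs, they give
\begin{align*}
\|\delta u'\|_X&\le C_1(\eta+R)(\|\delta u\|_X+\|\delta b\|_Y),\\
\|\delta b'\|_Y&\le C_1\|\delta u\|_X+C_1R(\|\delta u\|_X+\|\delta b\|_Y).
\end{align*}
The terms $C_1\|u\|_X$ and $C_1\|\delta u\|_X$ come from $\cQ(u,B^L)$, which is not small. We compensate with the weighted norm $\Lambda_1\|u\|_X+\|b\|_Y$, where $\Lambda_1:=4C_1$. If
\[
4\Lambda_1\eta\le R\le(10\Lambda_1)^{-2},
\]
the inequalities above show that $\Psi$ maps the closed ball of radius $R$ for this norm into itself, with Lipschitz constant at most $1/2$.

Take $\Lambda\ge(10\Lambda_1)^2$. The smallest admissible $R$ gives existence and the bound by $\Lambda\eta$. The largest gives uniqueness in the class of (i).

On these balls, $\Psi$ is also a Lipschitz function of $(u^L,B^L)\in X\times Y$. This follows from Lemma \ref{L:bil} and the identity
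\[
(I+\cL_A)^{-1}-(I+\cL_{A'})^{-1}=(I+\cL_A)^{-1}\cL_{A'-A}(I+\cL_{A'})^{-1}.
\]
Hence so is its fixed point, and (i) is proved.

\step{Third step: propagation of regularity.}
Let $(u^n,b^n):=\Psi^n(0,0)$, $B^n:=B^L+b^n$ and $\rho:=4\Lambda_1\eta\le\Lambda^{-2}$. In the notation of the Appendix, the second step gives
\[
\|u^n\|_{(1)}+\|B^n\|_{(1)}+\|b^n\|_{(0)}\lesssim\rho .
\]
It also gives $\|B^n\|_{(1-\sigma)}\lesssim1+M$, because $\|B^n(t)\|_\infty\lesssim\min(1+M,t^{-1/2})$. The argument of $(I+\cL)^{-1}$ in the definition of $b^{n+1}$ is bounded by $C_M$ in $Z$. Set
\begin{gather*}
D:=\|(u_0,B_0)\|_{\dot B^s_{p,r}},\qquad D':=\|B_0\|_{\dot B^{s+\sigma}_{p,r}},\\
x_n:=\|(u^n,b^n)\|_{\cE^s},\qquad y_n:=\|b^n\|_{\cE^{s+\sigma}}.
\end{gather*}
By \eqref{heat}, $\|(u^L,B^L)\|_{\cE^s}\lesssim D$ and $\|B^L\|_{\cE^{s+\sigma}}\lesssim D'$. We use \eqref{tameinv} at both levels of regularity, with \eqref{t1} and \eqref{t3} at the first, and with \eqref{t2} and \eqref{t3} at the second. We obtain
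\[
x_{n+1}\le C_M(D+\rho x_n),\qquad y_{n+1}\le C_M(D'+x_n+\rho y_n).
\]
For $\Lambda$ large we have $C_M\rho\le1/2$, so that $x_n+y_n\le C_M(D+D')$ for all $n$. The iterates converge in $X\times Y$, and (ii) follows from Fatou's lemma.

\step{Fourth step: the size of $\eta_T$.}
By \eqref{holder}, and since $B_0$ is divergence free,
\[
t^{\alpha/2}[B^L(t)]_\alpha\lesssim\sup_j(4^jt)^{\alpha/2}e^{-\kappa4^jt}\|\ddj B_0\|_\infty\lesssim\|J_0\|_{\dot B^{-1}_{\infty,\infty}}.
\]
Thus
\begin{equation}\label{eta}
\eta_\infty(u_0,B_0)\lesssim\|u_0\|_{BMO^{-1}}+\|B_0\|_{BMO^{-1}}+\|J_0\|_{\dot B^{-1}_{\infty,\infty}},
\end{equation}
which proves the first claim of (iii).

For the second, note that $\|e^{t\Delta}f\|_{X_T}\lesssim\sqrt T\|f\|_\infty$ and
\[
t^{\alpha/2}[e^{t\Delta}f]_\alpha\lesssim\min\bigl(\|f\|_\infty,\,t^{\alpha/2}[f]_\alpha\bigr).
\]
Approximating $u_0$ by bounded fields, and $B_0$ uniformly by bounded Lipschitz fields, we see that $\eta_T(u_0,B_0)\to0$ as $T\to0$. \qed

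\section{Local existence for large data in $\dot B^{3/p-1}_{p,1}$}\label{s:large}

We now prove Theorem \ref{T2}. In this section $d:=3/p$, $r=1$ and $\dot B^s:=\dot B^s_{p,1}$.

\step{First step: existence.}
By \eqref{emb} and \eqref{eta},
\[
\|B_0\|_\infty+\eta_\infty(u_0,B_0)\lesssim\|(u_0,B_0)\|_{p,1}.
\]
The truncations $(\dot S_n-\dot S_{-n})(u_0,B_0)$ are bounded and Lipschitz, and converge to the data for $\|\cdot\|_{p,1}$. So $\eta_T(u_0,B_0)\to0$ as $T\to0$. Since $\eta_T$ is subadditive, \eqref{small} holds with the same $M$ and $T$ on a neighbourhood of the data. Under \eqref{global}, it holds with $T=\infty$.

Theorem \ref{T1} with $s=d-1$ and $\sigma=1$ gives a solution with
\[
\|(u,B,J)\|_{\cE^{d-1}}\lesssim\Lambda\|(u_0,B_0)\|_{p,1}.
\]
The low frequencies $\dot S_j$ of the Duhamel terms in \eqref{mild} are $O(2^j)$ in $L^\infty$ as $j\to-\infty$. For $\cI$, this is because the kernel of $\dot S_je^{\mu\theta\Delta}\cP\dv$ is $O(2^j\Phi_j)$ when $4^j\theta\le1$, and $\int_0^t|(u,B)|^2d\tau$ is uniformly locally integrable. Hence the solution is the sum of its dyadic blocks. Each block is continuous in time with values in $L^p$, by Duhamel's formula, and the series converges in $\dot B^{d-1}$ uniformly in time. Thus $(u,B,J)\in E_p(T)$.

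\step{Second step: uniqueness and stability.}
Let $(u^i,B^i)$, $i=1,2$, be two solutions with $\|(u^i,B^i,J^i)\|_{E_p(T)}\le R$. By interpolation, $(u^i,B^i,J^i)$ is bounded by $CR$ in $L^2_T(\dot B^d)$, and $B^i$ is bounded by $CR$ in $L^8_T(\dot B^{d+1/4})$ and in $L^\infty_{t,x}$. By \eqref{tame}, the nonlinear terms in both equations belong to $L^1_T(\dot B^{d-1})$, and those in the equation for $B^i$ also belong to $L^1_T(\dot B^d)$. So \eqref{heat} gives $(u^i,B^i,J^i)\in\cE^{d-1}$.

Given $\omega>0$, we split $[0,T]$ into intervals $I$, whose number depends only on $R$ and $\omega$, such that for $i=1,2$
\[
\|(u^i,B^i,J^i)\|_{L^1(I;\dot B^{d+1})\cap L^2(I;\dot B^d)}+\|B^i\|_{L^8(I;\dot B^{d+1/4})}\le\omega .
\]
Let $(\delta u,\delta B)$ be the difference of the two solutions. On one such interval, set
\[
N:=\|(\delta u,\delta B)\|_{\cE^{d-1}}+\|\delta B\|_{\cE^d},
\]
and let $N_0$ be the value of $\|(\delta u,\delta B)\|_{p,1}$ at the left endpoint. Since $\dot B^d$ is an algebra, the velocity equation gives
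\begin{equation}\label{du}
\|\delta u\|_{\cE^{d-1}}\lesssim N_0+\omega N.
\end{equation}
The field $\delta B$ solves \eqref{lin} with
\[
A=\tfrac12(B^1+B^2),\qquad f=\nabla\times(\delta u\times B^1+u^2\times\delta B).
\]
The algebra property gives $\|f\|_{L^1(\dot B^{d-1})}\lesssim\omega N$. By \eqref{tame},
\begin{align*}
\|f\|_{L^1(\dot B^d)}&\lesssim\|B^1\|_{L^\infty_{t,x}}\|\delta u\|_{L^1(\dot B^{d+1})}+\|\delta u\|_{L^2(L^\infty)}\|B^1\|_{L^2(\dot B^{d+1})}\\
&\qquad+\|u^2\|_{L^2(L^\infty)}\|\delta B\|_{L^2(\dot B^{d+1})}+\|\delta B\|_{L^\infty_{t,x}}\|u^2\|_{L^1(\dot B^{d+1})}\\
&\lesssim R\|\delta u\|_{\cE^{d-1}}+\omega N .
\end{align*}
Moreover $|A|\lesssim R$, $\|[A]_\alpha\|_{L^8(I)}\lesssim\omega$ and
\[
\|\delta B\|_{L^\infty_{t,x}}\|A\|_{L^1(\dot B^{d+1}\cap\dot B^{d+2})}\lesssim\omega N.
\]
For $\omega$ small in terms of $R$, Proposition \ref{P:besov} applies with $s=d-1$ and with $s=d$. Together with \eqref{du}, it yields $N\le C(R)(N_0+\omega N)$. Decreasing $\omega$, we get $N\le2C(R)N_0$. Induction on the intervals gives
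\[
\|(\delta u,\delta B,\delta J)\|_{E_p(T)}\le C'(R)\|(\delta u_0,\delta B_0)\|_{p,1}.
\]
This proves uniqueness and, with the first step, Lipschitz dependence. \qed

\section{The spaces $\dot B^{3/p-1}_{p,r}$ for general $r$}\label{s:r}

We first collect some facts on smooth solutions. By \cite{CDL}, data in $H^m$, with $m\ge3$ an integer, generate a unique solution bounded in $H^m$ on a time interval whose length depends only on their norm. The $L^2$ norm of $(u,B)$ is nonincreasing.

For $\lambda\ge1$, the pair $(\wt u,\wt B)(t,x):=(u,B)(t/\lambda^2,x/\lambda)$ solves
\begin{equation}\label{resc}
\left\{\begin{aligned}
&\partial_t\wt u-\mu\Delta\wt u=\lambda^{-1}\cP(\wt B\cdot\nabla\wt B-\wt u\cdot\nabla\wt u),\\
&\partial_t\wt B-\Delta\wt B+\nabla\times\bigl((\nabla\times\wt B)\times\wt B\bigr)=\lambda^{-1}\nabla\times(\wt u\times\wt B).
\end{aligned}\right.
\end{equation}
Apply $\partial^\gamma$ with $|\gamma|=k\ge1$, and pair with $\partial^\gamma(\wt u,\wt B)$. The nonlinear terms in which $\partial^\gamma$ falls entirely on the differentiated factor cancel. For the Hall term, this is because $(\partial^\gamma J\times B)\cdot\partial^\gamma J=0$. The other terms are controlled by the standard inequality
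\[
\|\partial^\gamma(fg)-f\partial^\gamma g\|_2\lesssim\|\nabla f\|_\infty\|\nabla^{k-1}g\|_2+\|g\|_\infty\|\nabla^kf\|_2 .
\]
The Hall commutator is paired with $k+1$ derivatives of $\wt B$, which the resistive term absorbs. Hence, uniformly in $\lambda\ge1$,
\begin{equation}\label{energy}
\frac d{dt}\|\nabla^k(\wt u,\wt B)\|_2^2\le C_k\bigl(1+\|\nabla(\wt u,\wt B)\|_\infty^2\bigr)\|\nabla^k(\wt u,\wt B)\|_2^2 .
\end{equation}
So data in $\mathcal S_0$ generate a solution that stays in every $H^m$ as long as $\nabla(u,B)$ is bounded. It agrees with the solution of Theorem \ref{T2} by uniqueness, since one of $E_2(T)$, $E_p(T)$ contains the other. We also recall that
\begin{equation}\label{GN}
\|\nabla f\|_\infty\lesssim\|\nabla^2f\|_2^{1/2}\|\nabla^3f\|_2^{1/2},\qquad\|f\|_\infty\lesssim\|f\|_2^{1/4}\|\nabla^2f\|_2^{3/4}.
\end{equation}

\subsection*{Proof of Theorem \ref{T3} (i)}
The case $r=1$ is contained in Theorem \ref{T2}. Let $p=2$ and $v:=u-J$. Then $B=B^L+\cQ(v,B)$ and
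\[
\partial_tv-\Delta v+\nabla\times\nabla\times(v\times B)=(\mu-1)\Delta u+\cP\dv(B\otimes B-u\otimes u).
\]
Let $v_j:=\ddj v$ and $\bar B:=\dot S_{j-3}B$. As $\dv v=0$, pairing the $j$th block of the third term with $v_j$ gives $-(\ddj(v\times B)\,|\,\Delta v_j)$. By \eqref{split},
\[
\ddj(v\times B)=v_j\times\bar B+\bigl(\ddj(v^{>j}\times\bar B)-v_j\times\bar B\bigr)+\ddj(v\times B^{>j}).
\]
For the first term, an integration by parts and \eqref{holder} give
\[
|(v_j\times\bar B\,|\,\Delta v_j)|=\Bigl|\sum_k(v_j\times\partial_k\bar B\,|\,\partial_kv_j)\Bigr|\lesssim2^{j(2-\alpha)}[B]_\alpha\|v_j\|_2^2 .
\]
Since $v_j=\ddj v^{>j}$, the second term is a commutator, and its $L^2$ norm is at most $C2^{-j\alpha}[B]_\alpha\|v^{>j}\|_2$. Therefore, for some $\kappa>0$,
\begin{multline*}
\frac d{dt}\|v_j\|_2+\kappa4^j\|v_j\|_2\lesssim4^j\|\ddj u\|_2+2^j\|\ddj(B\otimes B-u\otimes u)\|_2\\
+2^{j(2-\alpha)}[B]_\alpha\|v^{>j}\|_2+4^j\|v\|_\infty\|B^{>j}\|_2 .
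\end{multline*}

Let $U:=(u,B,v)$ and $N(T):=\|U\|_{\cE^{1/2}_{2,\infty}(T)}$, for $T$ less than the lifespan. We have $\|B\|_{\cE^{s+1}}\lesssim\|U\|_{\cE^s}$ for every $s$. By Lemma \ref{L:weak},
\[
\|U\|_{(1)}+\|[B]_\alpha\|_{L^{8,\infty}}\lesssim N(T).
\]
Let $s>0$, so that all norms below are finite. Inequality \eqref{t1} bounds $\|(u,B)\|_{\cE^s}$ by the right-hand side of
\begin{equation}\label{p2}
\|U\|_{\cE^s_{2,r}(T)}\lesssim\|U_0\|_{\dot B^s_{2,r}}+N(T)\|U\|_{\cE^s_{2,r}(T)}.
\end{equation}
For $v$ we use \eqref{heat}, \eqref{prod} and Lemma \ref{L:hardy}, the last term of the differential inequality being treated with $\beta=1$ at regularity $s+1$. We get the same bound plus $C\|u\|_{\cE^s}$, which has just been estimated. This proves \eqref{p2}.

The function $N$ is continuous, and $N(0^+)=\|U_0\|_{\dot B^{1/2}_{2,\infty}}$. If this number is small, \eqref{p2} with $s=1/2$, $r=\infty$ and a continuity argument give $N(T)\lesssim N(0^+)$ on the whole lifespan. Then \eqref{p2} with $s\in\{2,3\}$ and $r=2$, combined with \eqref{GN}, bounds $\nabla(u,B)$. So the solution is global, and \eqref{p2} with $s=1/2$ is the required estimate. \qed

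\subsection*{Proof of Theorem \ref{T3} (ii)}
When $r>1$, a field of small norm can be close to a huge constant near one point. We place a wave packet there. It evolves by the whistler equation before resistivity and nonlinearity have time to act, and that evolution is unbounded on $L^p$. Such unboundedness is classical \cite{Ho}, and the idea of deducing nonlinear ill-posedness from an unbounded linear group appears in \cite{EM}.

Fix a large number $L$. Let $q:=\infty$ if $p>2$, and $q:=p$ if $p<2$. Let $\mathcal A$ be the set of real divergence free Schwartz fields with spectrum in $\{1\le|\xi|\le2\}$.

\step{First step: the whistler group.}
Let $\cW(\tau)$ be the multiplier with symbol $\exp(\tau\xi_3\,\xi\times)$. It is the solution operator of $\partial_\tau z+\partial_3\nabla\times z=0$. It is unitary on $L^2$ and preserves $\mathcal A$.

Choose a nonzero $\psi\in\mathcal A$ whose spectrum avoids $\{\xi_3=0\}$. On $\xi^\perp$, the matrix $\xi\times$ has the eigenvalues $\pm i|\xi|$. So $\cW(\tau)\psi$ is a sum of two oscillatory integrals with phases $x\cdot\xi\pm\tau\xi_3|\xi|$ and smooth amplitudes. On their support,
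\[
\partial_{\xi_1}^2(\xi_3|\xi|)=\xi_3(\xi_2^2+\xi_3^2)|\xi|^{-3}
\]
is bounded away from zero. Van der Corput's lemma in the variable $\xi_1$ gives $\|\cW(\tau)\psi\|_\infty\lesssim|\tau|^{-1/2}$. By interpolation, $\|\cW(\tau)\psi\|_\ell\to0$ as $|\tau|\to\infty$, for all $\ell\in(2,\infty]$.

We claim that there are $\tau_0>0$ and $\phi,\zeta\in\mathcal A$ such that
\begin{equation}\label{packet}
\|\phi\|_p\le L^{-1},\qquad\|\zeta\|_{q'}=1,\qquad(\cW(\tau_0)\phi\,|\,\zeta)\ge L.
\end{equation}
If $p>2$, take $\zeta=\psi/\|\psi\|_1$ and $\phi=L\|\psi\|_1\|\psi\|_2^{-2}\,\cW(-\tau_0)\psi$. If $p<2$, take $\phi=\psi/(L\|\psi\|_p)$ and $\zeta=\cW(\tau_0)\psi/\|\cW(\tau_0)\psi\|_{p'}$. In both cases \eqref{packet} holds for $\tau_0$ large.

From now on, $C_*$ denotes constants that depend only on $\mu$, $\tau_0$, $\phi$ and $\zeta$.

\step{Second step: the data.}
Fix $g\in\mathcal A$ with $g(0)=e_3$; for instance, take a multiple of $\cP(\vartheta e_3)$ with $\widehat\vartheta\ge0$ radial. For $M\ge1$, $n\ge1$ and $\lambda\ge1$, set
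\[
G(x):=\frac Mn\sum_{k=1}^ng(2^kx),\qquad u_0:=0,\qquad B_0(x):=G(x)+\phi(\lambda x).
\]
Then $G(0)=Me_3$. Each dyadic block meets a bounded number of the terms of $G$, so
\begin{equation}\label{size}
\|(0,B_0)\|_{p,r}\lesssim Mn^{\frac1r-1}+L^{-1}.
\end{equation}
We shall choose $M$ first, then $n$ such that $Mn^{1/r-1}\le L^{-1}$, and finally $\lambda$. The choice of $n$ is possible because $r>1$.

\step{Third step: a lifespan independent of $M$.}
We work with \eqref{resc}, for which $\wt B(0)=G(\cdot/\lambda)+\phi$. Let
\[
y:=\|\nabla^2(\wt u,\wt B)\|_2^2+\|\nabla^3(\wt u,\wt B)\|_2^2 .
\]
Since $\|\nabla^k(G(\cdot/\lambda))\|_2=\lambda^{3/2-k}\|\nabla^kG\|_2$, we have $y(0)\le C_*$ once $\lambda$ is large in terms of $G$. By \eqref{energy} and \eqref{GN}, $y'\le C(1+y)^2$. So there is $t_*\in(0,1]$, depending only on $\mu$ and $\phi$, such that the solution exists on $[0,t_*]$ and
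\begin{equation}\label{lip}
y(t)+\|\nabla\wt B(t)\|_\infty\le C_*\qquad\hbox{for }0\le t\le t_*.
\end{equation}
The energy inequality gives $\|(\wt u,\wt B)\|_2\le\lambda^{3/2}(\|G\|_2+\|\phi\|_2)$. By \eqref{GN}, it follows that $\|(\wt u,\wt B)\|_\infty\le C(G,\phi)\lambda^{3/8}$. Hence, for $\lambda$ large, the field $F:=\lambda^{-1}\wt u\times\wt B$ satisfies $|F|\le1$ on $[0,t_*]\times\R^3$. We also require $\lambda\ge M\|\nabla G\|_\infty$.

\step{Fourth step: comparison with the linear wave.}
Assume that $t_1:=\tau_0/M\le t_*$. The field $z:=\wt B-Me_3$ satisfies $|z(0,x)-\phi(x)|\le|x|/M$ and
\begin{equation}\label{eqz}
\partial_tz+M\partial_3\nabla\times z=\Delta z+\nabla\times(F-z\cdot\nabla z).
\end{equation}
Let $\bar z(t)$ be the average of $z(t)$ against a fixed test function of integral one. By \eqref{lip},
\[
|z(t,x)|\le|\bar z(t)|+C_*(1+|x|).
\]
Testing \eqref{eqz} against that function and integrating by parts once gives $|\bar z'|\le C_*(M+|\bar z|)$. As $|\bar z(0)|\le C_*$, $Mt_1=\tau_0$ and $t_1\le1$, Gronwall's lemma yields
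\begin{equation}\label{growth}
|z(t,x)|\le C_*(1+|x|)\qquad\hbox{for }0\le t\le t_1.
\end{equation}

Now put $\zeta_t:=\cW(Mt-\tau_0)\zeta$. For $0\le t\le t_1$, these functions stay in a bounded subset of the Schwartz space that does not depend on $M$. The operator $\partial_3\nabla\times$ is skew-symmetric, so the terms containing $M$ cancel and
\[
\frac d{dt}(z\,|\,\zeta_t)=-(\nabla z\,|\,\nabla\zeta_t)+(F-z\cdot\nabla z\,|\,\nabla\times\zeta_t).
\]
By \eqref{lip} and \eqref{growth}, the right-hand side is bounded by $C_*$. We integrate over $[0,t_1]$ and use $\int\zeta=0$ and \eqref{packet}:
\[
(\wt B(t_1)\,|\,\zeta)=(z(t_1)\,|\,\zeta)\ge(\phi\,|\,\cW(-\tau_0)\zeta)-\frac{C_*}M\ge L-\frac{C_*}M .
\]
We fix $M\ge\tau_0/t_*$ so large that the last expression is at least $L/2$, and then $n$ and $\lambda$ as explained above.

Since $\zeta\in\mathcal A$ and $\|\zeta\|_{q'}=1$, we get $\|\wt B(t_1)\|_{\dot B^{3/q}_{q,\infty}}\gtrsim L$. This norm is invariant under dilations, up to absolute constants. So at time $t_\varepsilon:=t_1/\lambda^2$,
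\[
\|J(t_\varepsilon)\|_{\dot B^{3/p-1}_{p,\infty}}\gtrsim\|J(t_\varepsilon)\|_{\dot B^{3/q-1}_{q,\infty}}\gtrsim L,
\]
whereas $\|(0,B_0)\|_{p,r}\lesssim L^{-1}$ by \eqref{size}. The implicit constants do not depend on $L$. Taking $L$ large, and $\lambda$ so large that $t_\varepsilon<\varepsilon$, completes the proof. \qed

\appendix
\section{Besov spaces and product estimates}

We follow the conventions of \cite{BCD}. Let $\chi$ be smooth and radial, equal to $1$ on $\{|\xi|\le3/4\}$ and supported in $\{|\xi|\le4/3\}$. Set $\dot S_j:=\chi(2^{-j}D)$ and $\ddj:=\dot S_{j+1}-\dot S_j$, and define
\[
\|f\|_{\dot B^s_{p,r}}:=\bigl\|2^{js}\|\ddj f\|_p\bigr\|_{\ell^r},\qquad\|f\|_{\wt L^\rho_T(\dot B^s_{p,r})}:=\bigl\|2^{js}\|\ddj f\|_{L^\rho_T(L^p)}\bigr\|_{\ell^r}.
\]
Elements of $\dot B^s_{p,r}$ are also required to satisfy $\|\dot S_jf\|_\infty\to0$ as $j\to-\infty$. The norm of $\cE^s$ is equivalent to $\|2^{js}m_j(f)\|_{\ell^r}$, where
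\[
m_j(f):=\|\ddj f\|_{L^\infty_T(L^p)}+4^j\|\ddj f\|_{L^1_T(L^p)}.
\]

We use freely Bernstein's inequalities, the equivalence $\|\ddj\nabla\times B\|_p\sim2^j\|\ddj B\|_p$ for divergence free $B$, and the embeddings
\begin{equation}\label{emb}
\dot B^{3/p}_{p,1}\hookrightarrow L^\infty,\qquad\dot B^{3/p-1}_{p,\infty}\hookrightarrow BMO^{-1}\hookrightarrow\dot B^{-1}_{\infty,\infty}\qquad(p<\infty).
\end{equation}
For bounded $f$ we have
\begin{equation}\label{holder}
\begin{gathered}
[f]_\alpha\sim\sup_j2^{j\alpha}\|\ddj f\|_\infty,\\
\|f^{>j}\|_\infty+2^{-j}\|\nabla\dot S_jf\|_\infty\lesssim2^{-j\alpha}[f]_\alpha,
\end{gathered}
\end{equation}
where $f^{>j}=f-\dot S_{j-3}f=\sum_{k\ge j-3}\dot\Delta_kf$. Young's inequality in time gives the implication
\begin{equation}\label{heat}
\|\ddj z(t)\|_p\le e^{-\kappa4^jt}a_j+\int_0^te^{-\kappa4^j(t-\tau)}g_j\,d\tau
\ \Longrightarrow\ m_j(z)\lesssim a_j+\|g_j\|_{L^1(0,T)}.
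\end{equation}
For the heat equation with data $z_0$ and source $f$, this applies with $a_j=C\|\ddj z_0\|_p$ and $g_j=C\|\ddj f\|_p$.

The product $\dot S_{j-3}f\,\dot S_{j-3}g$ has its spectrum in $\{|\xi|\le2^j/3\}$, so it is annihilated by $\ddj$. Hence
\begin{gather}
\ddj(fg)=\ddj\bigl(f^{>j}g+\dot S_{j-3}f\;g^{>j}\bigr),\label{split}\\
\|\ddj(fg)\|_p\lesssim\|g\|_\infty\|f^{>j}\|_p+\|f\|_\infty\|g^{>j}\|_p.\label{prod}
\end{gather}
In particular, for $s>0$,
\begin{equation}\label{tame}
\|fg\|_{\dot B^s_{p,r}}\lesssim\|g\|_\infty\|f\|_{\dot B^s_{p,r}}+\|f\|_\infty\|g\|_{\dot B^s_{p,r}}.
\end{equation}

For $0\le\beta\le1$ and a function $\gamma$ of time, $\|\gamma\|_{(\beta)}$ denotes the quasi-norm of the weak Lebesgue space $L^{2/\beta,\infty}(0,T)$, which is $L^\infty$ if $\beta=0$. Note that $\|t^{-\beta/2}\|_{(\beta)}\le1$. For a function $f(t,x)$, we write $\|f\|_{(\beta)}$ for the same quasi-norm of $t\mapsto\|f(t)\|_\infty$.

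\begin{lemma}\label{L:hardy}
Let $s>-1$, $0\le\beta\le1$ and $\gamma\ge0$. Then
\[
\Bigl\|2^{j(s+2-\beta)}\int_0^T\gamma(t)\|f^{>j}(t)\|_p\,dt\Bigr\|_{\ell^r}\le C_s\|\gamma\|_{(\beta)}\|f\|_{\cE^s}.
\]
If $\beta=0$, one may replace $\cE^s$ by $\wt L^1_T(\dot B^{s+2}_{p,r})$.
\end{lemma}

\begin{proof}
Let $N:=\|\gamma\|_{(\beta)}$. On the set where $\gamma\le N2^{k\beta}$, we use the $L^1$ bound in time for $\dot\Delta_kf$. On its complement, which is negligible if $\beta=0$, we use the $L^\infty$ bound and the fact that the integral of $\gamma$ there is at most $2N2^{k(\beta-2)}$. Thus
\[
\int_0^T\gamma\,\|\dot\Delta_kf\|_p\,dt\lesssim N2^{k(\beta-2)}m_k(f).
\]
The sequence to be estimated is therefore bounded by
\[
CN\sum_{k\ge j-3}2^{(j-k)(s+2-\beta)}\,2^{ks}m_k(f).
\]
Since $s+2-\beta\ge s+1>0$, Young's inequality for series applies.
\end{proof}

Combining \eqref{heat}, \eqref{prod} and Lemma \ref{L:hardy}, we get, for $s>-1$ and $0\le\sigma\le1$,
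\begin{align}
\|\cI(f\otimes g)\|_{\cE^s}+\|\cQ(f,g)\|_{\cE^s}&\lesssim\|f\|_{(1)}\|g\|_{\cE^s}+\|g\|_{(1)}\|f\|_{\cE^s},\label{t1}\\
\|\cQ(f,g)\|_{\cE^{s+\sigma}}&\lesssim\|f\|_{(1)}\|g\|_{\cE^{s+\sigma}}+\|g\|_{(1-\sigma)}\|f\|_{\cE^s},\label{t2}\\
\|\nabla\times\dv(f\odot g)\|_{\wt L^1_T(\dot B^s_{p,r})}&\lesssim\|f\|_{(0)}\|g\|_{\cE^s}+\|g\|_{(0)}\|f\|_{\cE^s}.\label{t3}
\end{align}
By \eqref{heat}, the right-hand side of \eqref{t3} also bounds $\|\cH(f,g)\|_{\cE^s}$.

\begin{lemma}\label{L:weak}
For $f\in L^\infty_T(H^2)$, we have $\|f\|_{(1)}\lesssim\|f\|_{\cE^{1/2}_{2,\infty}}$ and $\|[f]_\alpha\|_{L^{8,\infty}}\lesssim\|f\|_{\cE^{3/2}_{2,\infty}}$.
\end{lemma}

\begin{proof}
Let $N$ be the right-hand side, and let $\beta=1$ in the first case and $\beta=\alpha$ in the second. By Bernstein's inequality, the function of time to be estimated is at most $\sum_k\gamma_k$, where
\[
\|\gamma_k\|_{L^\infty}+4^k\|\gamma_k\|_{L^1}\lesssim N2^{k\beta}.
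\]
For every $l\in\mathbb Z$, the sum over $k\le l$ is at most $CN2^{l\beta}$, and the sum over $k>l$ has $L^1$ norm at most $CN2^{l(\beta-2)}$. So the whole sum exceeds $2CN2^{l\beta}$ only on a set of measure at most $4^{-l}$, which is the claim.
\end{proof}

\end{document}
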